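\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\def\Co{\mathbb{C}}
\def\Rr{\mathbb{R}}
\def\Zz{\mathbb{Z}}
\def\Tr{{\rm Tr}}
\def\tr{{\rm tr}}
\def\diag{{\rm diag}}
\def\Real{{\rm Re}\,}
\def\Imag{{\rm Im}\,}
\def\eps{\epsilon}
\def\cM{{\cal M}}
\def\cZ{{\cal Z}}
\def\noi{\noindent}
\def\sk{\vskip .4cm}
\def\fidi{\hskip5pt \vrule height4pt width4pt depth0pt \par\medskip}

\begin{document}

\title{On the Classification of\\ Noncommutative Four--Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the noncommutative four--spheres defined by the equations of Connes and Landi, {\it i.e.} the algebras generated by a $4\times4$ projector $e$ with $ch_0(e)=ch_1(e)=0$. The three--dimensional problem was solved by Connes and Dubois--Violette. We prove that a four--sphere with at least five coordinates and a nontrivial instanton bundle has exactly five coordinates and belongs to one of three explicit irreducible families, with $7$, $5$ and $5$ moduli. The twisted spheres and the suspended three--spheres form a proper subfamily of the first one. The general member of each family has the Hilbert series of the round sphere and Hochschild dimension four, satisfies Poincar\'e duality with fundamental class $ch_2(e)$, and carries a cycle for which the instanton has charge one. The second family extends to every even dimension.
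\end{abstract}

\section{Introduction}

There are two ways of producing a noncommutative manifold. One can deform a classical space together with its symmetry group. One can also write equations that force an algebra to carry a vector bundle and a volume form, without asking for commutativity, and look for all their solutions. For spheres both ways are available, and it is natural to ask how much the second one gives beyond the first.

The equations for the four--sphere are due to Connes and Landi \cite{CL}. The algebra is generated by the entries of a $4\times4$ projector $e$ whose Chern character has vanishing components $ch_0(e)$ and $ch_1(e)$. The next component $ch_2(e)$ is then a Hochschild cycle and plays the role of the volume form. The solution found in \cite{CL} is a twisted sphere. Aschieri and Bonechi \cite{AB} studied twisted spheres through their quantum symmetry groups; they constructed a cycle on them and showed that the instanton projector has charge one. Much more is now known about these spaces, for instance their projective modules \cite{Pe} and the local structure of their instanton moduli \cite{BLS}. The four--spheres built from standard quantum groups in \cite{DLM,BCT}, on the other hand, do not satisfy the equations.

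Connes and Dubois--Violette \cite{CD1} solved the corresponding equations in dimension three. They found a three--parameter family, related to the Sklyanin algebras, whose volume form is analysed in \cite{CD2}. Suspension turns it into a three--parameter family of four--spheres that contains the twisted ones. As far as we know no other family of four--dimensional solutions has been found, and the classification in the dimension of the original problem has remained open.

In this paper we give this classification (Theorems \ref{main} and \ref{moduli}). There are three irreducible families, which we call {\it elliptic}, {\it Weyl} and {\it pentagonal}. The elliptic family has seven moduli and contains the suspensions. The other two have five moduli each. The general member of each family shares with the twisted spheres their Hilbert series, their Hochschild dimension and a cycle of charge one. We make one assumption besides the nontriviality of the bundle: the entries of $2e-1$ span at least five dimensions, so that the sphere does not fit in a noncommutative $\Rr^4$. Solutions with fewer coordinates are not classified here; they are never regular in the sense of Section 5. Our statements concern polynomial algebras, and we do not compute the $K$--theory of their $C^*$--completions.

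In Section 2 we translate the equations, by means of $su(4)\cong so(6)$, into a problem on linear spaces of singular skew $6\times6$ matrices. In Section 3 we construct the three families, and in Section 4 we prove that there are no others. Complex spaces of such matrices have been studied in \cite{MM,BB}; we give a direct proof of the real statement that we need.

In Section 5 we study the volume form and the charge, in any even dimension. We use the Koszul duality between a noncommutative quadric and its Clifford algebra, an idea that we take from \cite{SV}. In the last Section we count the moduli and show that the results of Section 5 apply to the general member of each family.

\section{Spherical Projectors and Null Subspaces}

Let $n=2m\geq4$, $d=2^m$ and $M_d=M_d(\Co)$, with matrix trace $\tr$. Let $A\neq0$ be a unital $\star$--algebra and $\bar A=A/\Co1$. For a projector $e=e^\star=e^2\in M_d(A)$ we set $s=2e-1$, so that $s^2=1$. Up to normalization the components of the Chern character are
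$$
ch_k(e)=\Tr(s^{\otimes 2k+1})=\sum s_{i_0i_1}\otimes s_{i_1i_2}\otimes\ldots\otimes s_{i_{2k}i_0}\in A\otimes\bar A^{\otimes2k}~.
$$
We call $(A,e)$ a {\it noncommutative $n$--sphere} if the entries of $e$ generate $A$ and
\begin{equation}\label{spherical}
ch_k(e)=0~~~~~\mbox{for }0\leq k<m~.
\end{equation}
We do not distinguish projectors that are conjugate by a constant unitary matrix.

We say that $e$ is {\it trivial} if it is joined to a constant projector by a piecewise smooth path of projectors with entries in a finite dimensional subspace of $A$. A trivial projector is equivalent to a constant one in every $C^*$--completion of $A$, and has the same pairing as a free module with every cyclic cocycle. If $s$ anticommutes with a constant hermitian unitary $\Sigma$ then $e$ is trivial, by the path $s\cos\vartheta+\Sigma\sin\vartheta$.

Let $L$ be the smallest real space of hermitian matrices such that $s\in L\otimes A$. Its dimension is that of the span of the entries of $s$, and we call it the {\it number of coordinates}. A subspace $L\subset M_d$ is {\it null} if
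\begin{equation}\label{null}
\tr(X_1X_2\cdots X_{2k+1})=0~~~~~\mbox{for all }X_i\in L,~0\leq k<m~.
\end{equation}
Given a null space $L$ of hermitian matrices, with basis $\Gamma_a$, let $A_L$ be the $\star$--algebra with selfadjoint generators $x^a$ and relations
\begin{equation}\label{AL}
s^2=1~,~~~~~~s=\sum_a\Gamma_a\otimes x^a~.
\end{equation}
If it is not zero, it is a noncommutative $n$--sphere. From now on, until the end of Section 4, we take $n=d=4$.

\begin{proposition}\label{tonull}
If $(A,e)$ is a noncommutative four--sphere then $L$ is null, and $A$ is a quotient of $A_L$.
\end{proposition}
{\it Proof}. Write $s=\Gamma_0\otimes1+\sum_{a\geq1}\Gamma_a\otimes x^a$, where $1$ and the selfadjoint elements $x^a$ are linearly independent. The $\Gamma_\mu$, $\mu\geq0$, span $L$. Equations (\ref{spherical}) say that $\tr\,\Gamma_\mu=0$ and $\tr(\Gamma_\mu\Gamma_a\Gamma_b)=0$ for $\mu\geq0$ and $a,b\geq1$. Now $\tr(\Gamma_\mu s^2)=\tr\,\Gamma_\mu=0$. For $\mu=a\geq1$ this reduces to $\tr(\Gamma_a\Gamma_0^2)=0$, and then for $\mu=0$ to $\tr\,\Gamma_0^3=0$. \fidi

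\noi{\bf Six--dimensional description}\\
Let $N=\Rr^6$, with orthonormal basis $\eps_i$. We view bivectors as skew operators on $N$, and write $\tr_N$ for the trace on $N$. The half--spin representation $\eps_i\wedge\eps_j\mapsto i\gamma_i\gamma_j$ identifies $\Lambda^2N$ with the traceless hermitian $4\times4$ matrices, and rotations of $N$ with conjugations by $SU(4)$. A product of three of the matrices $i\gamma_i\gamma_j$ is traceless unless the three pairs $ij$ are disjoint or form a triangle. Hence the real and imaginary parts of $\tr(XYZ)$ are nonzero multiples of $X\wedge Y\wedge Z$ and of $\tr_N(XYZ)$. Since $X\wedge X\wedge X$ is a multiple of the Pfaffian, $L\subset\Lambda^2N$ is null if and only if
\begin{equation}\label{six}
\mbox{every $X\in L$ is singular on $N$},~~~~~~\tr_N(XYZ)=0~~\mbox{for }X,Y,Z\in L~.
\end{equation}

A plane $\Pi\subset N$ splits $\Co^4$ into two blocks of size two. The line $\Lambda^2\Pi$ is spanned by $\diag(1,-1)$, the space $\Lambda^2\Pi^\perp$ consists of the block diagonal matrices with traceless blocks, and $\Pi\wedge\Pi^\perp$ of the off diagonal ones. Three types of spaces of singular bivectors will occur. Here $h$ is a unit vector, orthogonal to $\Pi$ in type II, and on the right we give the matrix form in a suitable basis:
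$$
\begin{array}{lll}
{\rm I}&\Pi\wedge N&\begin{pmatrix}t&Z\\ Z^\dagger&-t\end{pmatrix},~~~t\in\Rr,~Z\in M_2~,\\[1.3em]
{\rm II}&\Lambda^2\Pi^\perp+\Pi\wedge h~~~&\begin{pmatrix}y\cdot\sigma&z\\ \bar z&-y'\cdot\sigma\end{pmatrix},~~~y,y'\in\Rr^3,~z\in\Co~,\\[1.3em]
{\rm III}~~&\Lambda^2h^\perp&\begin{pmatrix}H&S\\ \bar S&-\bar H\end{pmatrix},~~~H=H^\dagger,~S=S^T~.
\end{array}
$$
The $\sigma_k$ are the Pauli matrices, and the last line is the isomorphism $so(5)\cong sp(2)$.

\section{Three Families of Four--Spheres}

Each type gives one family. In the propositions of this section $(A,e)$ is a four--sphere with $e$ nontrivial and $\dim L\geq5$. The proofs also show that the three normal forms define null subspaces.

\sk
\noi{\bf Elliptic spheres}\\
Let $\tau_0=1$ and $\tau_k=i\sigma_k$. For $\varphi,\beta\in\Rr^4$ we set
\begin{equation}\label{famI}
s=\begin{pmatrix}t&Z\\ Z^\star&-t\end{pmatrix},~~~~~Z=\sum_{\mu=0}^3e^{i\varphi_\mu}(x^\mu+i\beta_\mu t)\,\tau_\mu~,
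\end{equation}
with $t$ and $x^\mu$ selfadjoint. The relations say that $t$ is central and that $ZZ^\star=Z^\star Z=1-t^2$. For $\beta=0$ these are the suspensions of the three--spheres of \cite{CD1}.

\begin{proposition}\label{propI}
If $L$ lies in a space of type {\rm I}, then $\dim L=5$ and $s$ is conjugate to (\ref{famI}).
\end{proposition}
{\it Proof}. On this space $\tr(XX'X'')=2i\,t\,\Imag\tr(Z'Z''^\dagger)+\mbox{cyclic}$. If $t$ vanishes on $L$ then $s$ anticommutes with $\diag(1,-1)$, which is excluded. So $L_0=L\cap\{t=0\}$ is a hyperplane of $L$, and $L$ is null if and only if $L_0$ is isotropic for the symplectic form $\Imag\tr(ZZ'^\dagger)$ on $M_2\cong\Co^4$. Thus $\dim L=5$ and $L_0$ is Lagrangian.

We now argue as in \cite{CD1}. In the basis $\tau_\mu$ we have $L_0=u\Rr^4$ with $u\in U(4)$. The symmetric unitary $uu^T$ is diagonalized by an element of $SO(4)$, and $SO(4)$ acts through block diagonal conjugations. We may therefore assume that $L_0$ is spanned by the $e^{i\varphi_\mu}\tau_\mu$. Modulo $L_0$, the remaining generator of $L$ has $t=1$ and $Z\in iL_0$. \fidi

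\noi{\bf Weyl spheres}\\
For $g\in SL(3,\Rr)$ we set
\begin{equation}\label{famII}
s=\begin{pmatrix}y\cdot\sigma&z\\ z^\star&-(gy)\cdot\sigma\end{pmatrix},
\end{equation}
where $y=(y_1,y_2,y_3)$ is selfadjoint. The relations are
\begin{equation}\label{weyl}
[y_i,y_j]=0~,~~~~y_iz=z\,(gy)_i~,~~~~zz^\star=1-|y|^2~,~~~~z^\star z=1-|gy|^2~.
\end{equation}
This is a generalized Weyl algebra in the sense of \cite{Ba}. When $g$ is a rotation it is a twisted sphere.

\begin{proposition}\label{propII}
If $L$ lies in a space of type {\rm II}, then $\dim L=5$ and $s$ is conjugate to (\ref{famII}).
\end{proposition}
{\it Proof}. On this space $\tr(X_1X_2X_3)$ is $2i$ times the three--form $y^*{\rm vol}-y'^*{\rm vol}$, where ${\rm vol}$ is the volume form of $\Rr^3$. So the two pullbacks agree on $L$. If they are not zero, the maps $y,y':L\to\Rr^3$ are onto and have the same kernel, the radical of that three--form. Then $y'=gy$ with $\det g=1$, and $\dim L\geq5$ forces (\ref{famII}).

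If they are zero, $y$ and $y'$ take values in two planes. We can then write the entries of $s$ as
$$
y=a_0\nu_0+a_1\nu_1~,~~~~y'=b_0\nu_0+b_1\nu_2~,~~~~~~a_i,b_i\in A~,
$$
with unit vectors $\nu_j$ such that $\nu_1,\nu_2\perp\nu_0$. The equation $s^2=1$ says that $a_0,a_1$ commute, that $b_0,b_1$ commute, and that
$$
zz^\star=1-a_0^2-a_1^2~,~~~~z^\star z=1-b_0^2-b_1^2~,~~~~yz=zy'~.
$$
If $\nu_2\neq\pm\nu_1$ the last equation gives $a_1z=zb_1=0$. We can then rotate $\nu_2$ about $\nu_0$ into $\nu_1$ while keeping $s^2=1$. If $\nu_2=\pm\nu_1$, put $\nu=\nu_0\times\nu_1$; then $s$ anticommutes with $\diag(\nu\cdot\sigma,-\nu\cdot\sigma)$. In either case $e$ is trivial. \fidi

\noi{\bf Pentagonal spheres}\\
Let $c_1,\ldots,c_4\in\Co^3$ and $w_j=c_j\times\bar c_j$. Suppose that
\begin{equation}\label{cond}
\begin{array}{c}
w_3=-w_1-w_2~,~~~~~~w_4=w_1-w_2~,\\[.4em]
\Imag\big(\det(c_1,c_2,\bar c_3)+\det(c_1,c_4,\bar c_2)\big)=0~,
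\end{array}
\end{equation}
and that the vectors $c_j,\bar c_j$ span $\Co^3$. With selfadjoint $t_1,t_2$ and $x=(x^1,x^2,x^3)$ we set
\begin{equation}\label{famIII}
s=\begin{pmatrix}t_1&z_1&z_3&z_2\\ z_1^\star&t_2&z_2&z_4\\ z_3^\star&z_2^\star&-t_1&-z_1^\star\\ z_2^\star&z_4^\star&-z_1&-t_2\end{pmatrix},~~~~~~z_j=c_j\cdot x~.
\end{equation}
The name comes from the null space spanned by the bivectors $\eps_a\wedge\eps_{a+1}$, $a\in\Zz_5$, which we call the {\it pentagon}.

\begin{proposition}\label{propIII}
Every null subspace of dimension five in a space of type {\rm III} is conjugate under $SO(5)$ to one given by (\ref{cond}), (\ref{famIII}). If $L$ lies in a space of type {\rm III}, then $\dim L=5$.
\end{proposition}
{\it Proof}. Let $L\subset\Lambda^2\Rr^5$ be null of dimension at least five. The Grassmannian of decomposable bivectors has codimension three and odd degree five in $\mathbb{P}^9$. A generic real $\mathbb{P}^3$ therefore meets it in a real point, and by compactness every real $\mathbb{P}^3$ does. So we may assume $X_0=\eps_1\wedge\eps_2\in L$.

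The form $\tr_N(X_0XY)$ has as radical the centralizer of $X_0$, and is symplectic on the six--dimensional quotient. The image of $L$ in this quotient is isotropic, so $L$ meets the centralizer in dimension at least two. Thus $L$ contains a Cartan subalgebra, which we take to be the diagonal one.

Write the elements of $\Lambda^2\Rr^5$ in the form (\ref{famIII}), with $t_i\in\Rr$ and $z_j\in\Co$. Then $L$ is the sum of the diagonal matrices and of a real subspace $L_1$ of $\Co^4=\{(z_1,\ldots,z_4)\}$. Put $\omega_j=z_j\wedge\bar z_j$. For a diagonal $T$ and $X,X'\in\Co^4$, the trace $\tr(TXX')$ is the two--form
\begin{equation}\label{omegaT}
\omega_T=(t_1-t_2)\,\omega_1+(t_1+t_2)\,\omega_2+t_1\omega_3+t_2\omega_4~.
\end{equation}
Summing over the four triples of indices, we find that $\tr(XX'X'')$ on $\Co^4$ is a nonzero multiple of the three--form
\begin{equation}\label{cubic}
\Imag(z_1\wedge z_2\wedge\bar z_3+z_1\wedge z_4\wedge\bar z_2)~.
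\end{equation}
The space $L$ is null if and only if all these forms vanish on $L_1$. For $\dim L_1=3$ this is (\ref{cond}).

Suppose that $\dim L_1\geq4$. Then $L_1$ is Lagrangian for every generic $\omega_T$, hence invariant under $\omega_T^{-1}\omega_{T'}$. For generic $T,T'$ this operator acts on the four factors of $\Co^4$ by distinct real scalars. So $L_1$ is a sum of four real lines, one in each factor. Using the maximal torus we make $z_1$ and $z_2$ real on $L_1$, and then (\ref{cubic}) shows that $z_3$ and $z_4$ are real too. Now $H$ and $S$ are real for all elements of $L$, so $s$ anticommutes with $\left(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right)$ and $e$ is trivial. \fidi

\section{Classification}

We first use only the singularity of the elements of $L$. A {\it kernel map} of $L\subset\Lambda^2N$ is a nonzero linear map $k:L\to N$ such that $Xk(X)=0$ for all $X\in L$.

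\begin{lemma}\label{kernel}
A linear space $L\subset\Lambda^2N$ of singular operators lies in a space of type {\rm I} or has a kernel map.
\end{lemma}
{\it Proof}. If all elements of $L$ are decomposable, the corresponding planes contain a common line or lie in a common three--space, and $L$ lies in a space of type I. Otherwise fix $X_0\in L$ of rank four, with kernel spanned by $\eps_5,\eps_6$. Let $D$ be the inverse of $X_0$ on $F=\langle\eps_1,\ldots,\eps_4\rangle$, and write
$$
X=\begin{pmatrix}X'&V\\ -V^T&X''\end{pmatrix},~~~~~V=(u~\,v)~,
$$
where $u,v:L\to F$ are linear. For small $\eta$ the Schur complement $\eta X''+\eta^2V^T(D^{-1}+\eta X')^{-1}V$ of $X_0+\eta X$ is a singular skew $2\times2$ matrix, so it is zero. Hence
\begin{equation}\label{schur}
X''=0~,~~~~~V^TDV=0~,~~~~~V^TDX'DV=0~.
\end{equation}
Where $u\wedge v\neq0$, the plane $\langle u,v\rangle$ is the kernel of $V^TD$, and so
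\begin{equation}\label{inspan}
X'Du\,,~X'Dv\in\langle u,v\rangle~.
\end{equation}
It is enough to find linear forms $\lambda,\mu$ on $L$ with
\begin{equation}\label{goal}
X'Dv=\lambda u+\mu v~,
\end{equation}
provided that $v\not\equiv0$; for then $k=(-Dv,\lambda,\mu)$ is a kernel map by (\ref{schur}). We are free to rotate $\eps_5,\eps_6$. We shall use that a linear space of matrices of rank at most one has a fixed row space or a fixed column space.

Suppose first that $u\wedge v\equiv0$. Either $v\equiv0$ after a rotation, and $k=\ell\,\eps_6$ is a kernel map for any linear form $\ell\neq0$. Or $u=\ell_1h$ and $v=\ell_2h$, with a fixed vector $h$ and independent linear forms $\ell_i$, and we take $k=(0,\ell_2,-\ell_1)$.

Otherwise let $\delta$ be the greatest common divisor of the components of $u\wedge v$, which are quadratic polynomials on $L$. There are three cases.

a) $\deg\delta=0$. By (\ref{inspan}), equation (\ref{goal}) holds with rational functions $\lambda,\mu$. The products $\lambda\,u\wedge v=X'Dv\wedge v$ and $\mu\,u\wedge v=u\wedge X'Dv$ are cubic polynomials. So $\lambda$ and $\mu$ are linear forms.

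b) $\deg\delta=2$. Then $u$ and $v$ take values in a fixed plane $\Pi$. By (\ref{schur}) we have $D\Pi=F\cap\Pi^\perp$, and $X'$ vanishes on this plane as a two--form. So every $X\in L$ vanishes on $\Pi^\perp$ as a two--form, {\it i.e.} $L\subset\Pi\wedge N$.

c) $\deg\delta=1$. On the hyperplane $\delta=0$ the matrix $V$ has rank at most one. Thus either $v=\delta h$ after a rotation, or
$$
u=\ell_1h+\delta u_0~,~~~~v=\ell_2h+\delta v_0~,
$$
with fixed vectors $h,u_0,v_0$ and independent linear forms $\ell_1,\ell_2,\delta$. In the second case $V^TDV=0$ shows that $\langle h,u_0,v_0\rangle$ is isotropic for $D$. It has then dimension at most two, which would give $\deg\delta=2$. So $v=\delta h$, and the components of $u\wedge h$ are coprime. The argument of a) gives $X'Dh=\lambda_0u+\mu h$ with $\lambda_0$ constant and $\mu$ linear. Multiplying by $\delta$ we obtain (\ref{goal}). \fidi

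For a three--form $\Omega$ on $N$ and $x\in N$ we define $\Omega_x\in\Lambda^2N$ by $\langle\Omega_xy,w\rangle=\Omega(x,y,w)$.

\begin{lemma}\label{threeform}
Let $k$ be a kernel map and $P=k(L)$. There is a three--form $\Omega$, which vanishes when two arguments are in $P^\perp$, such that $X-\Omega_{k(X)}\in\Lambda^2P^\perp$ for all $X\in L$.
\end{lemma}
{\it Proof}. Polarization gives $Xk(Y)=-Yk(X)$. Hence $\langle Xk(Y),w\rangle$ depends only on $k(X)$, $k(Y)$ and $w$, and is skew in the first two. For $w\in P$ it is also skew in the last two. It is therefore the restriction to $P\times P\times N$ of a unique three--form as in the statement. The skew operator $X-\Omega_{k(X)}$ annihilates $P$. \fidi

We need the normal forms of real three--forms in six variables (see \cite{Br}). Either $\Omega_y=0$ for some $y\neq0$, or there is an identification $N=R^3$ under which $\Omega$ is the determinant followed by a linear form $R\to\Rr$, where $R$ is one of the algebras $\Rr\oplus\Rr$, $\Rr[x]/(x^2)$, $\Co$. We say that a space is of {\it type} IV if it is $\Real\Lambda^2U$ for a complex subspace $U\subset N_\Co$ with $U\oplus\bar U=N_\Co$.

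\begin{proposition}\label{fourtypes}
A null subspace $L$ with $\dim L\geq5$ lies in a space of type {\rm I}, {\rm II}, {\rm III} or {\rm IV}.
\end{proposition}
{\it Proof}. By Lemma \ref{kernel} we may assume that $L$ has a kernel map. Choose one of minimal rank, and let $P$ and $\Omega$ be as in Lemma \ref{threeform}. If $\dim P=1$ then $\Omega=0$ and $L\subset\Lambda^2P^\perp$, of type III. If $\dim P=2$ then $\Omega\in\Lambda^2P\wedge h$ for a unit vector $h\perp P$, and $L\subset\Lambda^2P^\perp+P\wedge h$, of type II.

Let $\dim P$ be $3$ or $4$, and let $f_j$ be an orthonormal basis of $P^\perp$. For $x\in P$ we have, in the decomposition $P\oplus P^\perp$,
$$
\Omega_x=\begin{pmatrix}A_x&V_x\\ -V_x^T&0\end{pmatrix},~~~~~V_xf_j=\alpha_jx~,
$$
with skew operators $\alpha_j$ on $P$. The restriction of $\Omega$ to $P$ is decomposable, say $c\,\eps_1\wedge\eps_2\wedge\eps_3$. The compression of $\alpha_j$ to $\langle\eps_1,\eps_2,\eps_3\rangle$ is the vector product with a vector $m_j$. Writing $A_i,V_i$ for $A_{\eps_i},V_{\eps_i}$, we have $\tr_N(A_1A_2A_3)=-c^3$ and $\tr_N(A_1V_2V_3^T)=c\sum_j\langle m_j,\eps_1\rangle^2$. Therefore
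\begin{equation}\label{positive}
\tr_N(\Omega_{\eps_1}\Omega_{\eps_2}\Omega_{\eps_3})=-c\,\Big(c^2+\sum_j|m_j|^2\Big)~.
\end{equation}

If $\dim P=4$, the kernel of $k$ is not zero, so it is the line $\Lambda^2P^\perp$. Then all $\Omega_x$, $x\in P$, lie in $L$. Equations (\ref{six}) and (\ref{positive}) give $c=0$, and $L\subset P^\perp\wedge N$ is in a space of type I.

If $\dim P=3$, the kernel of $k$ is a subspace of $\Lambda^2P^\perp\cong so(3)$ of dimension at least two. As $so(3)$ is not null, we may assume that it is spanned by $f_3\wedge f_1$ and $f_3\wedge f_2$. For each $x\in P$ there is then an element $\Omega_x+\lambda f_1\wedge f_2$ of $L$ that $k$ maps to $x$. Its triple trace with $f_3\wedge f_1$ and $f_3\wedge f_2$ is $\pm\lambda$, so $\lambda=0$. Thus $x\mapsto\Omega_x$ is an injection of $P$ into $L$, and again $c=0$. Moreover, for $j=1,2$,
$$
0=\tr_N\big((f_3\wedge f_j)\,\Omega_x\Omega_y\big)=\pm\big(\langle\alpha_3x,\alpha_jy\rangle-\langle\alpha_jx,\alpha_3y\rangle\big)~.
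$$
So $\alpha_3$ commutes with $\alpha_j$, {\it i.e.} $m_3\times m_j=0$. This gives $\Omega_{m_3}=0$, hence $m_3=0$. Therefore $L\subset\langle f_1,f_2\rangle\wedge N$, of type I.

Finally let $\dim P\geq5$, so that $X=\Omega_{k(X)}$ for all $X\in L$. If $\Omega_y=0$ with $y\neq0$, every $X$ annihilates $y$ and there is a kernel map of rank one. If $N=R^3$ with $R\neq\Co$, let $r\in R$ be a nonzero zero divisor. Then $r\,k$ is a kernel map of rank at most three; it is not zero because $r$ has a three--dimensional kernel. Both cases contradict minimality. So $R=\Co$, each $\Omega_x$ is the real part of a complex bilinear two--form, and $L$ lies in a space of type IV. \fidi

\begin{proposition}\label{propIV}
If $(A,e)$ is a four--sphere with $\dim L\geq5$ and $L$ lies in a space of type {\rm IV}, then $e$ is trivial.
\end{proposition}
{\it Proof}. We identify $\Real\Lambda^2U$ with $\Lambda^2U\cong\Co^3$. A real hyperplane $L'$ of this space contains a complex plane $\xi_1\wedge U$. We can complete $\xi_1$ to a basis of $U$, orthonormal for the hermitian product, in such a way that the complexification of $L'$ is spanned by
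$$
\xi_{12}~,~~\xi_{13}~,~~\bar\xi_{12}~,~~\bar\xi_{13}~,~~T=\xi_{23}+\bar\xi_{23}~~~~~~~(\xi_{jk}=\xi_j\wedge\xi_k)~.
$$
Let $(~,~)$ be the complex bilinear extension of the metric and $g_{jk}=(\xi_j,\xi_k)$. Up to a sign,
$$
[\xi_{12},\xi_{13}]=g_{11}\xi_{23}+g_{12}\xi_{31}+g_{13}\xi_{12}~.
$$
If $L'$ is null, this commutator is orthogonal to $L'$ for $(~,~)$. Pairing with $\bar\xi_{12}$ and $\bar\xi_{13}$ we get $g_{12}=g_{13}=0$. Pairing with $T$ we get $g_{11}\big(1+(\xi_{23},\xi_{23})\big)=0$. The unit vectors $\xi_{23}$ and $\bar\xi_{23}$ are not proportional, so $|(\xi_{23},\xi_{23})|<1$ and $g_{11}=0$. We have shown that $(\xi_1,U)=0$.

If $\dim L=6$ this holds for every $\xi_1$, so $U$ is isotropic and $L$ is the orthogonal complement of $u(3)$ in $so(6)$. It consists of the off diagonal matrices for a splitting $\Co^4=\Co\oplus\Co^3$, and $s$ anticommutes with $\diag(1,-1,-1,-1)$.

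Let $\dim L=5$, and let $\Pi$ be the plane spanned by the real and imaginary parts of $\xi_1$. The vectors $\xi_2,\xi_3$ are orthogonal to $\Pi$. In the block decomposition given by $\Pi$, the elements of $L$ are therefore
\begin{equation}\label{IV}
\begin{pmatrix}tT_+&Z\\ Z^\dagger&tT_-\end{pmatrix},~~~~~t\in\Rr~,~~Z\in\cZ~,
\end{equation}
where $T_\pm$ are traceless and $\cZ\subset M_2$ is a {\it complex} plane. Exchanging the blocks if necessary, we may assume $T_+=\sigma_3$. Nullity gives $\tr(T_+ZZ'^\dagger)+\tr(T_-Z^\dagger Z')=0$, and replacing $Z$ by $iZ$ we see that each term vanishes.

The vanishing of the first term means that the second row of $Z$ is the image of the first one under a fixed unitary. Diagonalizing this unitary we obtain
$$
\cZ=\left\{\begin{pmatrix}p&q\\ u_1p&u_2q\end{pmatrix}:~p,q\in\Co\right\},~~~~~|u_1|=|u_2|=1~.
$$
If $u_2=-u_1$, a unitary change of basis in the first block turns $\cZ$ into the space of diagonal matrices. Then $T_\pm$ have zero diagonal, and $s$ anticommutes with $\diag(\sigma_3,-\sigma_3)$.

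If $u_2\neq-u_1$, the products $Z^\dagger Z'$ span $M_2$, so $T_-=0$. The matrix $s$ has the form (\ref{IV}) with $t,p,q\in A$, and $s^2=1$ reads
$$
ZZ^\star=1-t^2~,~~~~tZ=0~,~~~~Z^\star Z=1~.
$$
The off diagonal entries of the first equation are $u_1pp^\star+u_2qq^\star=0$ and $\bar u_1pp^\star+\bar u_2qq^\star=0$. Since $u_2\neq-u_1$, they imply $pp^\star+qq^\star=0$. Hence $t^2=1$, so $Z=0$, in contradiction with $Z^\star Z=1$. This case does not occur. \fidi

Propositions \ref{tonull}--\ref{propIII}, \ref{fourtypes} and \ref{propIV} together give our main result.

\begin{theorem}\label{main}
Let $(A,e)$ be a noncommutative four--sphere with at least five coordinates and with $e$ nontrivial. Then it has exactly five coordinates. After conjugation by a constant unitary, $s=2e-1$ has the form (\ref{famI}), (\ref{famII}) or (\ref{famIII}), and $A$ is a quotient of the corresponding elliptic, Weyl or pentagonal sphere $A_L$. \fidi
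\end{theorem}

\section{Volume Form and Charge of the Instanton Bundle}

We now show that the algebras $A_L$ behave like manifolds. In this section $n=2m\geq4$ is arbitrary. Our references are \cite{PP} for Koszul algebras and \cite{Lo,Co} for cyclic homology.

Let $L\subset M_d$ be null, and let $C_j\subset M_d$ be the complex span of the products of $j$ elements of $L$. We put $C_0=\Co1$, and $C_j=0$ for $j<0$. These spaces form a graded algebra
$$
C=\bigoplus_jC_j\,\zeta^j\subset M_d[\zeta]~.
$$
By (\ref{null}) the spaces $C_j$ and $C_{n-1-j}$ are orthogonal for the bilinear form $\tr(XY)$. We say that $L$, or $A_L$, is {\it regular} if $C$ is a Koszul algebra and
\begin{equation}\label{regular}
C_j^\perp=C_{n-1-j}~~~~~\mbox{for all }j\in\Zz~.
\end{equation}
In this case $C_j=M_d$ for $j\geq n$, and $1\in C_{n-3}^\perp=C_2$.

Let $W$ be the span of the generators $x^a$ in (\ref{AL}). The dual of $C_j$ is
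$$
K_j=\{\Tr(Ys^{\otimes j}):~Y\in M_d\}\subset W^{\otimes j}~,~~~~~~K_j\cong M_d/C_j^\perp~.
$$
Hence the quadratic dual of $C$ is the graded algebra $B$ with generators $x^a$ and relations $s^2=0$. We write $B(\zeta)$ and $C(\zeta)$ for the Hilbert series.

\begin{proposition}\label{duality}
Let $L$ be regular and $A=A_L$.
\begin{itemize}
\item[{\rm a)}] The graded algebra associated with the degree filtration of $A$ is $B$, and $B(\zeta)=C(-\zeta)^{-1}$.
\item[{\rm b)}] For every $A$--bimodule $\cM$ there are natural isomorphisms $H^j(A,\cM)\cong H_{n-j}(A,\cM)$. In particular $A$ has Hochschild dimension $n$.
\item[{\rm c)}] The class of $ch_m(e)$ is a free generator of $H_n(A,A)$ over the center of $A$.
\end{itemize}
\end{proposition}
{\it Proof}. The algebra $B$ is Koszul because $C$ is, and this gives its Hilbert series. The relations of $A$ are $r=\chi(r)$ for $r\in K_2$, where $\chi(\Tr(Ys\otimes s))=\tr\,Y$. The form $\chi$ is well defined because $1\in C_2$. By the Poincar\'e--Birkhoff--Witt theorem for Koszul algebras \cite{BG}, we have ${\rm gr}A=B$ provided that $\chi\otimes{\rm id}={\rm id}\otimes\chi$ on $K_2\otimes W\cap W\otimes K_2=K_3$. Both maps send $\Tr(Ys^{\otimes3})$ to $\Tr(Ys)$, so a) holds.

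Since $s^2=0$ in $M_d(\bar A)$, the bimodules $A\otimes K_j\otimes A$ form a subcomplex of the normalized bar resolution. Its associated graded complex is the Koszul resolution of $B$, so it is itself a resolution of $A$. Hochschild homology and cohomology are therefore computed by the complexes
\begin{eqnarray}
(M_d/C_j^\perp)\otimes\cM~,&~~~&b\,\Phi=\Phi s+(-1)^js\,\Phi~,\label{chains}\\
C_j\otimes\cM~,&~~~&\partial\,\Phi=s\,\Phi-(-1)^j\Phi s~.\label{cochains}
\end{eqnarray}
In (\ref{chains}) the matrix $\Phi$ represents the chain $\Tr(\Phi\otimes s^{\otimes j})$.

The formula for $\partial$ also defines a complex that has $M_d\otimes\cM$ in every degree $j\in\Zz$. This complex is contractible: from $s^2=1$ we get $\partial(s\Phi)+s\,\partial\Phi=2\Phi$. It contains (\ref{cochains}). By (\ref{regular}) the quotient has in degree $j$ the term of degree $n-1-j$ of (\ref{chains}), and $\partial$ induces $\pm b$ on it. The connecting homomorphisms are the isomorphisms of b).

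For $\cM=A$ the cocycle $1\in C_0\otimes A$ is the coboundary of $s/2$, placed in degree $-1$. So $1\in H^0(A,A)$ corresponds to $\frac12\Tr(s\otimes s^{\otimes n})$, which proves c). \fidi

A nonzero Hochschild class could still be exact, and then it would carry no charge. The next theorem excludes this. For twisted spheres it follows from the explicit integral of \cite{AB}.

\begin{theorem}\label{charge}
Let $L$ be regular. There is an $n$--dimensional cycle over $A_L$ whose character $\tau$ vanishes when one argument is $1$ and satisfies
$$
\langle e,\tau\rangle=\frac1{m!}\,\tau\big(\Tr(e^{\otimes n+1})\big)=1~.
$$
In particular $e$ is nontrivial, and the module $eA_L^d$ is not stably free.
\end{theorem}
{\it Proof}. We grade the chains of $B$ by their total degree in the $x^a$, which we call weight. We first prove that
\begin{equation}\label{vanish}
H_{n+1}(B,B)~\mbox{ vanishes in the weights }n+1+w~,~~~w=2,4,6,\ldots
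\end{equation}
The homology of $B$ is computed by (\ref{chains}) with $\cM=B$. Since $C_j^\perp=0$ for $j\geq n$, the group in question is the middle homology of
\begin{equation}\label{strand}
M_d\otimes B_{w-1}\xrightarrow{~s\Phi+\Phi s~}M_d\otimes B_w\xrightarrow{~s\Phi-\Phi s~}M_d\otimes B_{w+1}~.
\end{equation}

We now exchange the roles of $B$ and $C$. Let $\hat C=M_d[\zeta,\zeta^{-1}]$. The Koszul resolution of $C$ computes $H^w(C,\hat C)$ from the complex $\hat C\otimes B_w$, with differential $s\Phi-(-1)^w\Phi s$, where $s$ carries a factor $\zeta$. So (\ref{strand}) computes a homogeneous component of $H^w(C,\hat C)$.

The algebra $\hat C$ is the localization of $C$ at the central element $\zeta^2$. Localizing a projective bimodule resolution of $C$ on both sides gives one of $\hat C$, so $H^w(C,\hat C)=H^w(\hat C,\hat C)$. This group vanishes for $w\geq2$, because $\hat C$ has Hochschild dimension one. This proves (\ref{vanish}).

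Let $\bar C^\lambda_j(A)$ be the reduced Connes complex, {\it i.e.} the cyclic coinvariants of $\bar A^{\otimes j+1}$. For $A=A_L$ it is filtered by weight and graded by the parity of the weight. By Proposition \ref{duality}a) its associated graded complex is $\bar C^\lambda(B)$. For a graded algebra in characteristic zero, cyclic homology is in positive weight a quotient of Hochschild homology \cite[Section 4.1]{Lo}. So (\ref{vanish}) holds for $\bar C^\lambda(B)$ too.

The chain $\kappa=\Tr(s^{\otimes n+1})\in\bar C_n^\lambda(A)$ is a cyclically invariant tensor of odd weight $n+1$. It is not zero, because $C_{n+1}=M_d$ contains matrices with nonzero trace. Suppose that $\kappa=b\xi$. We may take $\xi$ odd and of minimal weight $p$. As $\xi$ has $n+2$ tensor factors, $p\geq n+3$. The leading term of $\xi$ is then a cycle of $\bar C^\lambda_{n+1}(B)$, hence a boundary by (\ref{vanish}). Subtracting a boundary from $\xi$ lowers $p$, a contradiction.

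There is therefore a linear form $\tau$ on $\bar C_n^\lambda(A)$ that vanishes on boundaries and has $\tau(\kappa)=2^{n+1}m!$. It is a cyclic cocycle, hence the character of a cycle \cite{Co}. It vanishes when one argument is $1$, so $\tau(\Tr(e^{\otimes n+1}))=2^{-n-1}\tau(\kappa)=m!$, while its pairing with free modules is zero. \fidi

\noi{\bf Examples}\\
We shall use Priddy's criterion: a quadratic algebra with a Poincar\'e--Birkhoff--Witt basis is Koszul \cite[Chapter 4]{PP}.

\begin{lemma}\label{signs}
The null space of the round sphere $S^n$ is regular, and so is the pentagon. In these cases $B(\zeta)=(1+\zeta)/(1-\zeta)^n$.
\end{lemma}
{\it Proof}. In both cases $L$ has a basis $\Gamma_1,\ldots,\Gamma_{n+1}$ of matrices with square one that pairwise commute or anticommute. The ordered product $\Gamma_I$ is a scalar when $I$ is empty or is the full index set, and is traceless otherwise. Hence $\tr(\Gamma_I\Gamma_J)\neq0$ only if $J$ is $I$ or its complement, and the $\Gamma_I$ with $|I|$ of a given parity form a basis of $M_d$. The space $C_j$ has as basis the $\Gamma_I$ with $|I|\leq j$ and $|I|\equiv j$ mod $2$, which gives (\ref{regular}).

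The relations $\Gamma_b\Gamma_a=\pm\Gamma_a\Gamma_b$ and $\Gamma_a^2=\Gamma_1^2$ reduce every word to a monomial $\Gamma_1^k\Gamma_I$ with $1\notin I$. These monomials form a basis of $C$. So $C$ is Koszul and $C(\zeta)=(1+\zeta)^n/(1-\zeta)$. \fidi

The Weyl spheres exist in every even dimension. Let $\gamma:\Rr^{n-1}\to M_{d/2}$ be an irreducible hermitian representation of the Clifford relations. For $g\in SL(n-1,\Rr)$ we set
\begin{equation}\label{weyln}
s=\begin{pmatrix}\gamma(y)&z\\ z^\star&-\gamma(gy)\end{pmatrix}.
\end{equation}
The relations are again (\ref{weyl}), now with $n-1$ variables $y_i$. For $g=1$ we have the round sphere.

\begin{proposition}\label{weylreg}
For every $g\in SL(n-1,\Rr)$ the space $L$ defined by (\ref{weyln}) is null and regular, with the Hilbert series of the round sphere.
\end{proposition}
{\it Proof}. Let $E_j$ be the span of the products of $j$ matrices $\gamma(y)$, so that $E_j/E_{j-2}\cong\Lambda^j\Co^{n-1}$. Consider the products of $j$ elements of $L_\Co$ with at least one off diagonal factor. They span $E_{j-1}$ in each off diagonal block and $E_{j-2}$ in each diagonal block. Modulo these, the other products span the graph of $(-1)^j\Lambda^jg$. So $\dim C_j$ does not depend on $g$.

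For $j$ odd, the trace vanishes on $E_j$ if $j<n-1$, and on $E_{n-1}$ it factors through $\Lambda^{n-1}\Co^{n-1}$. On the corresponding graph it is proportional to $1-\det g=0$. Hence $L$ is null, and (\ref{regular}) follows from the case $g=1$ by counting dimensions.

The algebra $B$ is given by (\ref{weyl}) without the constants $1$. It is a generalized Weyl algebra, so the monomials $y^\alpha z^k$ ($k\geq0$) and $y^\alpha z^{\star k}$ ($k>0$) form a basis \cite{Ba}. Thus $B$ is Koszul, with Hilbert series independent of $g$. Its quadratic dual maps onto $C$, and the two have the same Hilbert series by the case $g=1$. They coincide, and $C$ is Koszul. \fidi

\begin{remark}{\rm
If $g$ is conjugate to a rotation in $GL(n-1,\Rr)$, the orbit of every small vector $v$ stays in the unit ball. The formulae $y\,\delta_k=(g^kv)\,\delta_k$ and $z\,\delta_k=(1-|g^{k+1}v|^2)^{1/2}\delta_{k+1}$ then represent (\ref{weyl}) on $\ell^2(\Zz)$. Applying an element of $A_L$ to $\delta_0$ and varying $v$ we see that these representations are jointly faithful. So these spheres embed in their $C^*$--completions. \fidi}
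\end{remark}

\section{The Moduli Space of Four--Spheres}

We return to $n=4$. Let $Y_{\rm I}$, $Y_{\rm II}$, $Y_{\rm III}$ be the Zariski closures, in the Grassmannian of complex five--planes in $\Lambda^2N_\Co$, of the three families and their conjugates. The first two are irreducible, being closures of analytic images of connected manifolds. For the third we need the following lemma.

\begin{lemma}\label{irreducible}
The real null five--planes in $\Lambda^2\Rr^5$ have an irreducible Zariski closure of dimension $15$. Near the pentagon they form a manifold of dimension $15$.
\end{lemma}
{\it Proof}. The variety ${\cal I}$ of complex null five--planes is defined by ten equations in a Grassmannian of dimension $25$, one for each triple of basis vectors. At the pentagon, deform each side $\eps_a\wedge\eps_{a+1}$ by a combination of the five diagonals. The commutator of two adjacent sides is a diagonal, and the other commutators vanish. So the coefficient of a given diagonal in the deformation of a given side enters at most one linearized equation: that of the triple formed by this side and the two sides producing the diagonal. Every triple of sides contains an adjacent pair, hence the ten linearized equations are independent. Thus the pentagon is a smooth point of a component ${\cal I}_0$ of dimension $15$, in which the nearby real points are Zariski dense.

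It remains to see that all real points lie in ${\cal I}_0$. By Proposition \ref{propIII} it is enough to show that the variety ${\cal J}\subset\Co^{24}$ defined by (\ref{cond}), with $c_j$ and $\bar c_j$ regarded as independent variables, is irreducible. Indeed the conjugates of the corresponding planes then form an irreducible subset of ${\cal I}$ through the pentagon.

There are seven equations, so every component of ${\cal J}$ has dimension at least $17$. The solutions of $c\times\bar c=w$ form a copy of $SL(2,\Co)$ if $w\neq0$, and a variety of dimension four if $w=0$. Consider the locus where $w_1,w_2$ are dependent. According as none, one or all of the $w_j$ vanish, its dimension is at most $4+12$, $3+9+4$ or $16$. It contains no component, and we can discard it.

On the complement, the first six equations define an irreducible variety of dimension $18$. The last one is affine in $(c_3,\bar c_3)\in(w_3^\perp)^2$, with linear part
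$$
(c_1\times c_2)\cdot\bar c_3-(\bar c_1\times\bar c_2)\cdot c_3~.
$$
If this vanished identically, $c_1\times c_2$ and $\bar c_1\times\bar c_2$ would be multiples of $w_3$. Then $c_1$ and $\bar c_1$ would both be orthogonal to $w_1$ and $w_2$, contradicting $w_1\neq0$. So the map that forgets $(c_3,\bar c_3)$ sends ${\cal J}$ onto an irreducible variety of dimension $15$, and its fibres are hyperplane sections of the smooth quadric $SL(2,\Co)$. These are irreducible surfaces, and therefore ${\cal J}$ is irreducible. \fidi

We say that a property holds for the {\it general} member of a family if it holds outside a countable union of proper algebraic subsets of its Zariski closure. The excluded set has measure zero among the real parameters in (\ref{famI}) and (\ref{famII}), and among the real null planes near the pentagon.

\begin{theorem}\label{moduli}
The elliptic, Weyl and pentagonal families are irreducible, and none of them lies in the closure of another. Up to conjugation they have respectively $7$, $5$ and $5$ moduli. Every Weyl sphere is regular, and so is the general member of the other two families. All these spheres have the Hilbert series $(1+\zeta)/(1-\zeta)^4$, Hochschild dimension four, and an instanton projector of charge one.
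\end{theorem}
{\it Proof}. Let $Q(L)\subset\Lambda^2N$ be the span of the Hodge duals of $X\wedge X$, $X\in L$. In matrix terms it is spanned by the traceless parts of the squares $X^2$. In the three families it is contained respectively in
\begin{equation}\label{Q}
\Lambda^2\Pi^\perp~,~~~~~~\Pi\wedge h^\perp~,~~~~~~h\wedge N~.
\end{equation}
Equality holds in the first case if no $\varphi_\mu-\varphi_\nu$, $\mu\neq\nu$, is a multiple of $\pi$, because $\Real Z\wedge\Imag Z$ has components $\pm\sin(\varphi_\mu-\varphi_\nu)x^\mu x^\nu$ at $t=0$. It holds in the second case if $g$ is not orthogonal and $g-1$ is invertible, and in the third case for the pentagon.

Being contained in a space $\Lambda^2F_4$, $F_2\wedge F_5$ (with $F_2\subset F_5$) or $F_1\wedge N_\Co$, for some complex subspaces $F_i$ of dimension $i$, is a closed condition. None of these spaces is contained in one of a different form. Hence there are no inclusions among $Y_{\rm I}$, $Y_{\rm II}$ and $Y_{\rm III}$.

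By (\ref{Q}) a general member determines $\Pi$, the pair $(\Pi,\pm h)$, or $\pm h$. So only the conjugations that preserve these data need to be considered. In the elliptic case the Lagrangian $L_0$ and the remaining generator depend on $10+4$ parameters. The group $S(U(2)\times U(2))$ has dimension $7$ and acts with finite general stabilizer, which leaves $7$ moduli. In the Weyl case, up to a finite ambiguity, $g$ is taken modulo conjugation by $SO(3)$, which leaves $8-3=5$. In the pentagonal case, a connected group of rotations preserving the pentagon preserves its five lines of decomposable bivectors, hence each $\eps_a$. The stabilizer is therefore finite, and Lemma \ref{irreducible} gives $15-10=5$.

The Weyl spheres are regular by Proposition \ref{weylreg}. For the other two families we use semicontinuity, as in Drinfeld's theorem on deformations of Koszul algebras \cite[Chapter 6]{PP}. By Lemma \ref{signs} the irreducible varieties $Y_{\rm I}$ and $Y_{\rm III}$ contain a regular point, the round sphere and the pentagon respectively. The functions $\dim C_j$ are lower semicontinuous, and $\dim C_j+\dim C_{3-j}\leq16$ with equality at that point. So (\ref{regular}) holds on a Zariski open neighbourhood, where the $C_j$ form vector bundles of ranks $1,5,11,15,16,16,\ldots$ On it each function $\dim{\rm Tor}^C_{i,j}(\Co,\Co)$ is upper semicontinuous, and for $i\neq j$ it vanishes at the regular point. Hence $C$ is Koszul outside a countable union of proper algebraic subsets. The last sentence of the theorem follows from Proposition \ref{duality} and Theorem \ref{charge}. \fidi

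\begin{remark}{\rm
For regular four--spheres the hypotheses of Theorem \ref{main} hold automatically. The projector is nontrivial by Theorem \ref{charge}. If $\ell=\dim L$, then (\ref{regular}) gives $16-\ell=\dim C_2\leq\ell^2$, so $\ell\geq4$. For $\ell=4$ the series $C(-\zeta)^{-1}=1+4\zeta+4\zeta^2-17\zeta^3+\ldots$ is not a Hilbert series. Thus every regular four--sphere is elliptic, Weyl or pentagonal. \fidi}
\end{remark}

\end{document}
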